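\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cTF}{c_{\mathrm{TF}}}
\newcommand{\cW}{c_{\mathrm W}}
\newcommand{\cD}{c_{\mathrm D}}

\title[A Short Proof of Neutrality in Two--Center TFDW Theory]{A Short Proof of Asymptotic Neutrality in the Two--Center Thomas--Fermi--Dirac--von Weizs\"acker Theory}
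\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Wu proved that, in the Thomas--Fermi--Dirac--von Weizs\"acker model,
two nuclei of large total charge \(Z\) bind at most
\(Z+CZ^{153/154}(1+\log Z)^{3/8}\) electrons, whatever their positions and
individual charges. We give a short, self-contained proof of this theorem in
the stronger form \(N\le Z+C\). The Euler--Lagrange equation shows directly
that the nuclei are screened at unit distance up to a bounded charge, and a
localization inequality bounds the number of electrons farther out. No
Thomas--Fermi theory, a priori energy bound or iteration over scales is used.
One more averaging argument gives \(N\le Z+CK\) for \(K\) nuclei.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How far can the number \(N\) of electrons in a bound Coulomb system exceed the
total nuclear charge \(Z\)? Experiments indicate that the excess stays small
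however heavy the nuclei are. Its expected size is expressed by the following
statement, which can be posed in any model of atoms and molecules.

\paragraph{Ionization conjecture.} If \(K\) nuclei of total charge \(Z\) bind
\(N\) electrons, then \(N\le Z+CK\) with a universal constant \(C\).

For the many-body Schr\"odinger operator, Lieb~\cite{Lieb} obtained
\(N<2Z+K\). Lieb, Sigal, Simon, and Thirring~\cite{LSST} showed that fermionic
atoms satisfy \(N\le Z+o(Z)\), and power rates were found by Fefferman and
Seco~\cite{FS} and by Seco, Sigal, and Solovej~\cite{SSS}. A recent preprint of
OpenAI~\cite{OpenAI} gives \(N\le Z+CK\) for strictly bound states when all
nuclear charges are at least one.

Among density functional theories, Thomas--Fermi (TF) theory has no negative
ions~\cite{LS}. They appear once the von Weizs\"acker gradient term is added.
In that model Benguria and Lieb~\cite{BL} derived \(N\le Z+CK\) from the
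Euler--Lagrange equation, and Solovej~\cite{Sol90} refined their
charge-independent estimates.

The Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) functional also contains an
exchange term, which lets electrons hold together far from every nucleus.
Minimizers exist for \(N\le Z\) by a theorem of Lions~\cite{Lions}.
Nonexistence for large \(N\) is due to Lu and Otto~\cite{LO} for \(Z=0\) and to
Nam and Van Den Bosch~\cite{NV} for small \(Z\). For atoms, Frank, Nam, and Van
Den Bosch~\cite{FNV} proved \(N\le Z+C\) by combining an exterior
\(L^1\)-estimate with Solovej's iterated comparison with TF
theory~\cite{Sol03}. For two nuclei and large \(Z\), Chen and
Wu~\cite[Theorem~2.2]{CW} proved
\begin{equation}\label{eq:CW}
    N\le Z+CZ^{153/154}(1+\log Z)^{3/8},
\end{equation}
uniformly in the positions and charges. S.~Wu~\cite{Wu} then extended the
iteration of~\cite{FNV} to molecules and obtained \(N\le Z+C(K)\). The arXiv
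record of~\cite{CW} also appears under a title announcing a complete resolution
of the molecular conjecture. We have seen only its two-center text, and our
comparisons refer to that text. We claim no priority for the bounds below; our
contribution is their proof.

There are two difficulties. The first is to show that the electrons near the
nuclei screen almost all of the nuclear charge. In~\cite{CW,FNV,Wu} this is
done by estimating the energy, deducing that the minimizer is close to the TF
density, and converting that closeness into a pointwise bound on potentials. We
use the Euler--Lagrange equation instead. The maximum principle bounds the
electrostatic potential from below. Two integrations by parts then bound the
potential and the density in \(L^1\) at unit distance from the nuclei, and
screening follows from Poisson's equation. The positions and charges do not
enter these bounds.

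The second difficulty is to count the electrons far from the nuclei. The
exterior estimates of~\cite{CW,FNV,Wu} have an error proportional to the
Coulomb energy of these electrons, which in turn has to be estimated. This
error comes from discarding the repulsion in the transition layer of a cutoff.
We keep that repulsion, and the inequality \(a(1-b)+b(1-a)\ge|a-b|\) on
\([0,1]^2\) removes the error.

Several of our tools are borrowed. Comparing the potential with a power of the
density by the maximum principle, and bounding it from above through the
positivity of the Schr\"odinger operator, are ideas of Benguria and
Lieb~\cite{BL}; see also~\cite{Sol90}. Testing with powers of a cutoff is a
standard device for semilinear equations, as in~\cite{BP}. Averaging the
binding inequality over cuts is due to Frank, Killip, and Nam~\cite{FKN} and
was adapted to TFDW theory in~\cite{FNV}. Grouping the exterior electrons by
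their nearest nucleus follows~\cite{CW,Wu}. For general \(K\) we also use the
weight and the triangle inequality argument of Lieb~\cite{Lieb}.

Section~\ref{sec:results} contains the statements and the notation.
Section~\ref{sec:screening} proves the screening estimate and
Section~\ref{sec:exterior} the localization inequality.
Section~\ref{sec:proof} combines them, first for two nuclei and then for any
number.

\section{Main Results and Notation}\label{sec:results}

This section sets up the variational problem and states the two theorems.

\subsection{The TFDW problem and the main results}

The coefficients \(\cTF>0\), \(\cW>0\) and \(\cD\ge0\) are fixed. The letters
\(C,c\) stand for positive constants that depend on these three numbers and on
nothing else. For distinct points \(R_1,\dots,R_K\in\R^3\) and charges
\(Z_1,\dots,Z_K>0\), put \(Z=\sum_jZ_j\) and
\[
    V(x)=\sum_{j=1}^K\frac{Z_j}{|x-R_j|},
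    \qquad
    \D(\rho,\sigma)=\frac12\iint\frac{\rho(x)\sigma(y)}{|x-y|}\,dx\,dy.
\]
Unless a domain is shown, each variable is integrated over \(\R^3\).

\begin{definition}[TFDW energy]
A density \(\rho\ge0\) is admissible if \(\sqrt\rho\in H^1(\R^3)\). Its energy
is
\[
    \E_V(\rho)=\int\Bigl(\cTF\rho^{5/3}-V\rho+\cW|\nabla\sqrt\rho|^2
    -\cD\rho^{4/3}\Bigr)dx+\D(\rho,\rho),
\]
and \(E_V^{\mathrm{TFDW}}(N)\) is the infimum of \(\E_V\) over admissible
densities with \(\int\rho=N\). We write \(\E_0\) for the functional with
\(V=0\).
\end{definition}

\begin{theorem}[Two nuclei]\label{thm:main}
Let \(K=2\). There is a constant \(C\), depending only on \(\cTF,\cW,\cD\),
such that for all distinct \(R_1,R_2\), all \(Z_1,Z_2>0\), and all \(N\ge0\)
for which \(E_V^{\mathrm{TFDW}}(N)\) has a minimizer,
\[
    N\le Z+C.
\]
In particular, \eqref{eq:CW} holds for every \(Z\ge Z_0=2\).
\end{theorem}

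The estimates of Sections~\ref{sec:screening} and~\ref{sec:exterior} are no
harder for general \(K\), so we prove them in that form. They also yield the
following extension, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Any number of nuclei]\label{thm:K}
For every \(K\ge1\), if \(E_V^{\mathrm{TFDW}}(N)\) has a minimizer, then
\(N\le Z+CK\), where \(C\) depends only on \(\cTF,\cW,\cD\).
\end{theorem}

Both statements are trivial for \(N\le Z\). \emph{In the rest of the paper,
\(\rho_0\) is a minimizer of mass \(N>Z\).}

\subsection{Notation}\leavevmode

\paragraph{Geometry.}
Let \(G=\R^3\setminus\{R_1,\dots,R_K\}\) and
\[
    \delta(x)=\min_j|x-R_j|,
    \qquad
    H(x)=\sum_{j=1}^K\frac1{|x-R_j|}.
\]
The function \(\delta\) is \(1\)-Lipschitz, and \(1\le\delta H\le K\) on \(G\).
The shell \(\{1\le\delta\le8\}\) is the union of the sets
\[
    A_j=\{x:\delta(x)\ge1,\ |x-R_j|\le8\}.
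\]

\paragraph{Cutoffs.}
Fix a smooth probability density supported in \(\{|x|<1/4\}\). The
\emph{smoothing} of a compact set is the convolution of its indicator function
with this density. It belongs to \(C_c^\infty(\R^3)\) and takes values in
\([0,1]\), and its first and second derivatives are bounded independently of
the set. Let \(\chi\) be the smoothing of \(\{\delta\le3/2\}\), so that
\(\chi=1\) on \(\{\delta\le1\}\) and \(\chi=0\) on \(\{\delta\ge2\}\).

\paragraph{Densities and potentials.}
We set \(u=\sqrt{\rho_0}\), \(U=\rho_0*|\cdot|^{-1}\), and
\[
    \Phi=V-U,
    \qquad
    \Phi_\chi=V-(\chi\rho_0)*|\cdot|^{-1},
    \qquad
    m_r=\int_{\{\delta\ge r\}}\rho_0\,dx.
\]
Thus \(\Phi\) is the full electrostatic potential, and \(\Phi_\chi\) is the
nuclear potential screened by the inner electrons. Finally,
\(t_+=\max\{t,0\}\).

\section{Screened Coulomb Potentials}\label{sec:screening}

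In this section we bound \(\Phi_\chi\) and the number of inner electrons, using
only the Euler--Lagrange equation and the assumption \(N>Z\).

\subsection{A lower bound on the potential}

The function \(u\) minimizes \(v\mapsto\E_V(v^2)\) among real \(v\in H^1\) with
\(\int v^2=N\). Hence, for some \(\mu\in\R\),
\begin{equation}\label{eq:EL}
    \cW\Delta u=\bigl(f(u)-\Phi+\mu\bigr)u,
    \qquad
    f(t)=\tfrac53\cTF t^{4/3}-\tfrac43\cD t^{2/3}.
\end{equation}
We need only qualitative regularity. Since \(\rho_0\in L^2\cap L^{4/3}\) and
\(|\cdot|^{-1}\in L^2+L^4\), the potential \(U\) is continuous and vanishes at
infinity. By the Hardy and Sobolev inequalities, \eqref{eq:EL} gives
\(\Delta u\in L^2\). So \(u\in H^2(\R^3)\), and therefore \(u\) is H\"older
continuous and vanishes at infinity. A function whose Laplacian is locally
H\"older continuous is \(C^2\) \cite[Chapter~4]{GT}. Applying this first to
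\(U\) and then to \(u\) gives \(\Phi,u\in C^2(G)\). As \(G\) is connected and
\(0\le u\not\equiv0\), the strong maximum principle \cite[Theorem~3.5]{GT}
gives \(u>0\) on \(G\).

\begin{lemma}\label{lem:lower}
There is a constant \(C_0\), depending only on \(\cTF,\cW,\cD\), such that
\[
    P:=\Phi-\mu+C_0\ge0\qquad\text{on }G.
\]
\end{lemma}

\begin{proof}
The function \(w=\Phi-u\) tends to \(+\infty\) at the nuclei and to \(0\) at
infinity. It is negative somewhere, because Fatou's lemma gives
\[
    \limsup_{|x|\to\infty}|x|\Phi(x)\le Z-N<0.
\]
Hence \(w\) attains its minimum at some \(x_*\in G\). Since
\(\Delta\Phi=4\pi u^2\) on \(G\), at \(x_*\) we have
\[
    0\le\cW\Delta w=u\bigl(4\pi\cW u-f(u)+\Phi-\mu\bigr).
\]
Dividing by \(u(x_*)>0\), we find for every \(x\in G\) that
\[
    \Phi(x)-\mu\ge w(x_*)-\mu
    \ge\inf_{t\ge0}\bigl(f(t)-(4\pi\cW+1)t\bigr)=:-C_0.
\]
The infimum is finite because \(f\) grows like \(t^{4/3}\).
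\end{proof}

As \(P\) and \(\Phi\) differ by a constant, Poisson's equation takes the form
\begin{equation}\label{eq:poisson}
    \frac1{4\pi}\int P\,\Delta\varphi\,dx
    =\int\rho_0\varphi\,dx-\sum_{j=1}^KZ_j\varphi(R_j),
    \qquad\varphi\in C_c^\infty(\R^3).
\end{equation}

\subsection{Screening at unit distance}

Away from the nuclei, \eqref{eq:poisson} bounds averages of \(\rho_0\) by
averages of \(P\), while \eqref{eq:EL} bounds averages of \(P\) by averages of
\(\rho_0^{2/3}\). Since \(2/3<1\), both are bounded.

\begin{lemma}\label{lem:shell}
For every \(j\), we have \(\int_{A_j}(\rho_0+P)\,dx\le C\).
\end{lemma}

\begin{proof}
Let \(\eta\) be the smoothing of \(\{x:\delta(x)\ge1/2,\ |x-R_j|\le9\}\). Then
\(\eta=1\) on \(A_j\), and the support of \(\eta\) is a compact subset of \(G\)
of volume at most \(C\). It suffices to bound the finite numbers
\[
    X=\int\rho_0\eta^6\,dx,\qquad Y=\int P\eta^4\,dx.
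\]
Since \(P\ge0\) and \(\Delta(\eta^6)\le C\eta^4\), the choice
\(\varphi=\eta^6\) in \eqref{eq:poisson} gives \(X\le CY\).

By \eqref{eq:EL}, \(P=C_0+f(u)-\cW\Delta u/u\). Integration by parts gives
\[
    -\int\eta^4\frac{\Delta u}{u}\,dx
    =\int\Bigl(4\eta^3\nabla\eta\cdot\frac{\nabla u}{u}
      -\eta^4\frac{|\nabla u|^2}{u^2}\Bigr)dx
    \le4\int\eta^2|\nabla\eta|^2\,dx\le C.
\]
Using \(f(u)\le C\rho_0^{2/3}\) and H\"older's inequality on the support of
\(\eta\), we get
\[
    Y\le C+C\int(\rho_0\eta^6)^{2/3}\,dx\le C+CX^{2/3}\le C+CY^{2/3}.
\]
Thus \(Y\le C\), and then \(X\le C\).
\end{proof}

\begin{proposition}\label{prop:screening}
We have \(|\Phi_\chi|\le CH\) on \(\{\delta\ge3\}\). Moreover,
\begin{equation}\label{eq:mass}
    N\le Z+m_1+CK,\qquad m_1\le m_8+CK.
\end{equation}
\end{proposition}

\begin{proof}
Fix \(x\) with \(\delta(x)\ge3\) and take \(\varphi(y)=\chi(y)/|x-y|\)
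in~\eqref{eq:poisson}. The right side equals \(-\Phi_\chi(x)\). The function
\[
    \Delta\varphi(y)=\frac{\Delta\chi(y)}{|x-y|}
    +2\nabla\chi(y)\cdot\frac{x-y}{|x-y|^3}
\]
vanishes unless \(1\le\delta(y)\le2\). If \(R_j\) is a nucleus nearest to such
a point \(y\), then \(y\in A_j\) and \(|x-y|\ge|x-R_j|/3\ge1\).
Lemma~\ref{lem:shell} therefore gives
\[
    |\Phi_\chi(x)|\le\sum_{j=1}^K\frac{C}{|x-R_j|}\int_{A_j}P\,dy\le CH(x).
\]
Next, take \(\varphi=\chi\) in~\eqref{eq:poisson}. The same lemma yields
\[
    N-m_1\le\int\chi\rho_0\,dx=Z+\frac1{4\pi}\int P\,\Delta\chi\,dx\le Z+CK,
\]
and also \(m_1-m_8\le\sum_j\int_{A_j}\rho_0\,dx\le CK\).
\end{proof}

\section{An Exterior Localization Estimate}\label{sec:exterior}

By~\eqref{eq:mass}, only \(m_8\) remains to be bounded. In this section we
prove the inequality that will do so. We cut the minimizer along a level set of
a Lipschitz function, move one piece to infinity, and integrate over the level.
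The cost of a single cut is computed as in \cite[Lemma~3.1]{FNV}.

\begin{proposition}\label{prop:cut}
Let \(g:\R^3\to\R\) be \(1\)-Lipschitz with \(g\le\delta-4\), so that
\(\{g>-1\}\subset\{\delta>3\}\). Then
\[
    \iint_{\{\delta\ge3\}^2}\frac{|g_+(x)-g_+(y)|}{|x-y|}
    \rho_0(x)\rho_0(y)\,dx\,dy
    \le C\int_{\{g>-1\}}\delta H\rho_0\,dx.
\]
\end{proposition}

\begin{proof}
Let \(s(t)\) equal \(0\) for \(t\le-1\), \(\cos^2(\pi t/2)\) for
\(-1\le t\le0\), and \(1\) for \(t\ge0\). For \(l>0\) put
\[
    \theta_l=s(g-l),\qquad T_l=\{l-1<g<l\}.
\]
The functions \(\sqrt{\theta_l}\) and \(\sqrt{1-\theta_l}\) are Lipschitz, so
\(\rho_1=(1-\theta_l)\rho_0\) and \(\rho_2=\theta_l\rho_0\) are admissible. They
satisfy the binding inequality
\begin{equation}\label{eq:binding}
    \E_V(\rho_0)\le\E_V(\rho_1)+\E_0(\rho_2).
\end{equation}
To see this, compare \(\rho_0\) with the admissible density
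\(\rho_1+\rho_2(\cdot-z)\) of mass \(N\). The gradient term and the exchange
term \(-\cD\int\rho^{4/3}\) are subadditive, and the attraction of the
translated piece is nonpositive. The cross terms in \(\int\rho^{5/3}\) and in
\(\D\) tend to zero as \(|z|\to\infty\), by approximation with compactly
supported functions in \(L^{5/3}\cap L^{6/5}\). This proves~\eqref{eq:binding}.

We now expand~\eqref{eq:binding}. By the product rule, the splitting increases
the gradient term by
\[
    \cW\int\Bigl(|\nabla\sqrt{\theta_l}|^2+|\nabla\sqrt{1-\theta_l}|^2\Bigr)
    \rho_0\,dx\le C\int_{T_l}\rho_0\,dx.
\]
The functions \(b_p=1-\theta_l^p-(1-\theta_l)^p\) satisfy
\(0\le b_{4/3}\le b_{5/3}\le\one_{T_l}\). Hence the TF and exchange terms
increase by the integral of
\[
    \cD b_{4/3}\rho_0^{4/3}-\cTF b_{5/3}\rho_0^{5/3}
    \le b_{5/3}\bigl(\cD\rho_0^{4/3}-\cTF\rho_0^{5/3}\bigr)
    \le C\one_{T_l}\rho_0.
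\]
It follows that
\[
    2\D(\rho_1,\rho_2)\le\int V\rho_2\,dx+C\int_{T_l}\rho_0\,dx.
\]
Since \(\theta_l=0\) on \(\{\delta\le3\}\), we have
\(\rho_1\ge\chi\rho_0+\one_{\{\delta\ge3\}}\rho_1\). We move the contribution
of \(\chi\rho_0\) to the right side, where it turns \(V\) into \(\Phi_\chi\).
By Proposition~\ref{prop:screening},
\begin{equation}\label{eq:one-cut}
    \iint_{\{\delta\ge3\}^2}\frac{\theta_l(x)(1-\theta_l(y))}{|x-y|}
    \rho_0(x)\rho_0(y)\,dx\,dy
    \le C\int(H\theta_l+\one_{T_l})\rho_0\,dx.
\end{equation}

For \(a,b\in[0,1]\) we have \(a(1-b)+b(1-a)\ge|a-b|\). After symmetrizing in
\(x\) and \(y\), we may therefore replace the numerator in~\eqref{eq:one-cut}
by \(\frac12|\theta_l(x)-\theta_l(y)|\). Now integrate over \(l>0\). Since
\(\int_0^\infty\theta_l(x)\,dl=\int_{-\infty}^{g(x)}s(t)\,dt\) and
\(s\ge\one_{[0,\infty)}\), on the left we have
\[
    \int_0^\infty|\theta_l(x)-\theta_l(y)|\,dl
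    \ge\Bigl|\int_{g(y)}^{g(x)}s(t)\,dt\Bigr|\ge|g_+(x)-g_+(y)|.
\]
On the right, \(g+1\le\delta\) and \(1\le\delta H\) give
\[
    \int_0^\infty(H\theta_l+\one_{T_l})\,dl
    \le\bigl((g+1)H+1\bigr)\one_{\{g>-1\}}\le2\delta H\,\one_{\{g>-1\}}.
\]
The proposition follows from Tonelli's theorem.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

In this section we bound \(m_8\) by choosing \(g\) in
Proposition~\ref{prop:cut}.

\subsection{Two nuclei}

Here six truncated linear functions suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets \(\Omega_j=\{x:|x-R_j|=\delta(x)\ge8\}\), \(j=1,2\), cover
\(\{\delta\ge8\}\). After relabeling and translating, we may assume that
\(\int_{\Omega_1}\rho_0\,dx\ge m_8/2\) and \(R_1=0\). Apply
Proposition~\ref{prop:cut} to
\[
    g(x)=\min\bigl\{\delta(x)-4,\ \pm x_k/2\bigr\},\qquad k=1,2,3.
\]
On \(\Omega_1\) we have \(\delta(x)-4\ge|x|/2\), so \(g(x)=\pm x_k/2\) there.
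For \(x,y\in\Omega_1\), the sum of \(|g_+(x)-g_+(y)|\) over the six functions
is thus
\[
    \frac12\sum_{k=1}^3|x_k-y_k|\ge\frac12|x-y|.
\]
Adding the six inequalities and using \(\delta H\le2\) and~\eqref{eq:mass}, we
obtain
\[
    \frac{m_8^2}{8}\le\frac12\Bigl(\int_{\Omega_1}\rho_0\,dx\Bigr)^2
    \le Cm_1\le C(m_8+1).
\]
Hence \(m_8\le C\), and \eqref{eq:mass} gives \(N\le Z+C\). This
implies~\eqref{eq:CW}, because \(Z^{153/154}(1+\log Z)^{3/8}\ge1\) for
\(Z\ge2\).
\end{proof}

\subsection{Any number of nuclei}

With \(K\) sets \(\Omega_j\), the preceding proof already gives
\(N\le Z+CK^3\). To obtain linear growth in \(K\), we cut along spheres.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For \(\delta(z)\ge6\), the \(1\)-Lipschitz function
\[
    g_z(x)=\tfrac13\delta(z)-|x-z|
\]
satisfies \(g_z(x)\le\delta(x)-\frac23\delta(z)\le\delta(x)-4\). We apply
Proposition~\ref{prop:cut} to \(g_z\) and integrate over
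\(\{\delta(z)\ge6\}\) against \(\delta(z)^{-4}H(z)^{-1}\,dz\).

If \(g_z(x)>-1\), then \(|x-z|<\delta(z)/2\), so all the ratios
\(|x-R_j|/|z-R_j|\) lie in \([1/2,3/2]\). Thus \(\delta(x)/\delta(z)\) and
\(H(x)/H(z)\) lie in \([1/2,2]\), and \(|x-z|<\delta(x)\). Integrating first in
\(z\), we see that the right side is at most \(Cm_1\).

For the left side, fix distinct \(x,y\in\{\delta\ge8\}\) and keep only the
points \(z\) with
\[
    0<|x-z|\le\tfrac18\delta(x),\qquad
    (x-z)\cdot(y-x)\ge\tfrac12|x-z|\,|y-x|.
\]
They fill a sector of volume \(c\,\delta(x)^3\). For such \(z\) we have
\(\delta(z)\ge\frac78\delta(x)\ge6\) and
\[
    g_z(x)\ge\tfrac16\delta(x),\qquad
    g_z(x)-g_z(y)=|y-z|-|x-z|\ge\tfrac12|x-y|,
\]
where the last inequality follows by projecting \(y-z\) onto the direction of
\(x-z\). Hence \(g_z(x)_+-g_z(y)_+\ge\frac16\min\{\delta(x),|x-y|\}\). With
\[
    \kappa(x,y)=\frac1{H(x)\max\{\delta(x),|x-y|\}},
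\]
we conclude that
\begin{equation}\label{eq:kernel}
    \iint_{\{\delta\ge8\}^2}\kappa(x,y)\rho_0(x)\rho_0(y)\,dx\,dy\le Cm_1.
\end{equation}

We finish as in~\cite{Lieb}. The functions \(p_j(x)=(H(x)|x-R_j|)^{-1}\) sum to
one. Put \(Q(x,y)=\sum_jp_j(x)p_j(y)\). From \(|x-R_j|\ge\delta(x)\) and
\(|x-y|\le|x-R_j|+|y-R_j|\) we get
\[
    \delta(x)Q(x,y)\le\frac1{H(x)},\qquad
    |x-y|Q(x,y)\le\frac1{H(x)}+\frac1{H(y)}.
\]
So \(Q(x,y)\le2\kappa(x,y)\) when \(H(x)\le H(y)\), and by symmetry
\(Q(x,y)\le2\kappa(x,y)+2\kappa(y,x)\) in all cases. The Cauchy--Schwarz
inequality, \eqref{eq:kernel} and~\eqref{eq:mass} now give
\[
\begin{aligned}
    \frac{m_8^2}{K}
    &\le\sum_{j=1}^K\Bigl(\int_{\{\delta\ge8\}}p_j\rho_0\,dx\Bigr)^2
    =\iint_{\{\delta\ge8\}^2}Q(x,y)\rho_0(x)\rho_0(y)\,dx\,dy\\
    &\le Cm_1\le C(m_8+K).
\end{aligned}
\]
Therefore \(m_8\le CK\), and \eqref{eq:mass} yields \(N\le Z+CK\).
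\end{proof}

\end{document}
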